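# Exact Far-Dissipation-Range Exponents in Fluid Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponents $\alpha_p$ of $k$-space extended self similarity, $S_p\sim S_3^{\alpha_p}$, in the far dissipation range of the three-dimensional Navier–Stokes equation, with and without hyperviscosity and at any Reynolds number. Simulations by Dhar, Sain, and Pandit indicated universal multiscaling, $\alpha_p<p/3$. We prove that $\alpha_p=p/3$ for every finite-time average of a regular flow, and that this equality for a single $p>4$ is equivalent to regularity. In statistically steady states we prove that the exponential decay rate of $S_p$ is exactly $p$ times the uniform width of the analyticity strip: (1) without noise, if the invariant measure gives small balls at least polynomial mass; and (2) with arbitrarily weak bounded noise on sufficiently many modes, for almost every noise amplitude and every regular steady state. An exactly solvable example shows that unbounded forces can produce multiscaling, with nonuniversal exponents.

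---

Fourier modes of a turbulent velocity field are strongly intermittent beyond the dissipation wave number $k_d$. Kraichnan [1] predicted this, Frisch and Morf [2] traced it to complex singularities, and simulations and experiments support it [3]. Dhar, Sain, and Pandit (DSP) [4] proposed a quantitative law for the moments $S_p(k)=\langle|v_{\mathbf k}|^p\rangle$ by carrying extended self similarity [5] over to $k$ space. Up to powers of $k$, it reads

$$S_3\sim e^{-ck/k_d},\qquad S_p\sim S_3^{\alpha_p},\qquad k\gtrsim1.5k_d. \tag{1}$$

Their Navier–Stokes (NS) and GOY-model runs gave apparently universal exponents $\alpha_p$, slightly below $p/3$ at high order. The generalized flatness $G_p=S_p/S_3^{p/3}$ would then grow exponentially with $k$.

Rigorous work has provided exponential or stretched-exponential *upper* bounds on the spectrum, for deterministic [6] and random [7] forces. These do not compare moments of different orders, and we know of no determination of $\alpha_p$ from the NS equation. The picture of Ref. [2] suggests that the flows with the nearest complex singularities control all moments. That conclusion requires such flows not to be exponentially rare in $k$, and this is what has to be proved.

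Here we prove it for three kinds of averages. We use a $2\pi$-periodic box, zero mean flow, and the dissipation of DSP:

$$\dot v_{\mathbf k}+\lambda_{\mathbf k}v_{\mathbf k}=-i\Pi_{\mathbf k}\sum_{\mathbf l}(\mathbf k\cdot v_{\mathbf l})\,v_{\mathbf k-\mathbf l}+f_{\mathbf k},\qquad \lambda_{\mathbf k}=\nu|\mathbf k|^2+\nu_H|\mathbf k|^4. \tag{2}$$

Here $\Pi_{\mathbf k}$ is the transverse projector, $\nu>0$, $\nu_H\ge0$, and $f$ is any steady solenoidal force with finitely many modes. Set $\|v\|_\sigma=\sum e^{\sigma|\mathbf k|}|v_{\mathbf k}|$. A flow is *regular* on a time interval if $\|v\|_0$ is bounded there. Solutions never lose regularity if $\nu_H>0$ [8].

Shell $k$ consists of the $n_k\le Ck^2$ modes with $k\le|\mathbf k|<k+1$. For real $p>0$, $S_p(k)$ is the average of $|v_{\mathbf k}|^p$ over this shell and over the ensemble. Let $M(k)$ be the corresponding essential supremum of $|v_{\mathbf k}|$, and define

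$$\tau(p)=\liminf_{k\to\infty}\frac{-\log S_p(k)}{k},\qquad \delta=\liminf_{k\to\infty}\frac{-\log M(k)}{k}. \tag{3}$$

Thus $\delta\in[0,\infty]$ is the width of the strip in which the flows of the ensemble are uniformly analytic. Clearly $\tau(p)\ge p\delta$. Jensen's inequality and $S_q\le M^{q-p}S_p$, for $q>p$, give

$$|\log G_p|\le|p/3-1|\,\log(M^3/S_3). \tag{4}$$

Shells with $S_3=0$ are omitted from all ratios.

Our first result concerns the average that a simulation computes.

**Theorem 1.** *Let $\langle\cdot\rangle$ be the average over $0\le t\le T$, with $T\ge1$, along one solution.*

*(a) If $\|v(t)\|_0\le R$ on $[-a,T]$ for some $a>0$, then for all $p>0$ and $k\ge k_1$*

$$|\log G_p|\le|p/3-1|\log\!\big(CTk^2\log^2S_3\big),\qquad \left|\frac{\log S_p}{\log S_3}-\frac p3\right|\le C|p-3|\frac{\log(kT)}{k}. \tag{5}$$

*The constants $C$ and $k_1$ depend only on $R$, $a$, and the parameters of Eq. (2).*

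*(b) Conversely, let $\nu_H=0$, and let $v$ be a Leray–Hopf solution that is regular near $t=0$. If $\log S_p/\log S_3\to p/3$ for one $p>4$, then $v$ is regular on $[0,T]$.*

So, if $S_3$ decays exponentially, $G_p$ grows at most like $k^{4(p/3-1)}$ for $p>3$.

Could multiscaling return if $T\to\infty$ is taken before $k\to\infty$? Our main results address this limit. A *steady state* of Eq. (2) is a probability law on Leray–Hopf solutions of uniformly bounded energy that is invariant under time shifts. Let $\mu$ be the law of $v(0)$.

**Theorem 2.** *Suppose that, for some $c_0>0$ and $D<\infty$,*

$$\mu\{u:\|u-x\|_{L^2}\le r\}\ge c_0r^D\qquad(x\in\operatorname{supp}\mu,\ 0<r\le1). \tag{6}$$

*Then*

$$\tau(p)=p\,\delta\qquad\text{for all }p>0. \tag{7}$$

No regularity is assumed here. Condition (6) says that the generalized dimension $D_{-\infty}$ of $\mu$ [9] is finite, however large. It holds, for example, for periodic motion, for quasiperiodic motion on smooth tori, and for Gibbs measures on uniformly hyperbolic attractors.

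Arbitrarily weak noise removes the need for such a condition. Let $H_N$ be the space of real solenoidal fields with modes $|\mathbf k|\le N$, and let $U$ be its unit ball for $\|\cdot\|_0$. At each integer time $j$ add $\rho\xi_j$ to $v$, where the $\xi_j$ are independent and uniform in $U$. Steady states are now the stationary laws of this kicked system, and $\langle\cdot\rangle$ includes an average over one period.

**Theorem 3.** *For each $R$ there is an $N_0$ with the following property. For every $N\ge N_0$ and Lebesgue-almost every $\rho\in(0,1]$, every steady state in which $\|v(t)\|_0\le R$ obeys Eq. (7), with $\delta>0$. If $\nu_H>0$, one value of $R$ covers all steady states, for all $N$ and $\rho\le1$, so no hypothesis on the flow is needed.*

These theorems fix the exponents in Eq. (1). Suppose only that $S_3=e^{-ck/k_d+o(k)}$ with $0<c<\infty$. Equation (7) gives $c/k_d=3\delta$, hence $M^3/S_3=e^{o(k)}$, and Eq. (4) yields

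$$S_p(k)=e^{-p\delta k+o(k)},\qquad \alpha_p=p/3\quad\text{for all }p>0. \tag{8}$$

In the settings of Theorems 1(a), 2, and 3, therefore, Eq. (1) cannot hold as $k\to\infty$ with any other exponents.

The boundedness of the forcing matters. Put $\gamma=2$ if $\nu_H=0$, and $\gamma=4$ otherwise.

**Theorem 4.** *For each $\beta>0$ there is an ensemble of time-independent solutions of Eq. (2), driven by random, unbounded forces on $|\mathbf k|=1$, with $S_p=e^{-\tau(p)k+o(k)}$ and*

$$\tau(p)=\min_{s>0}\,[\,p\,g(s)+\beta s\,],\qquad g(s)=\int_0^1\operatorname{arsinh}\big[(x/s)^\gamma\big]\,dx. \tag{9}$$

*Here $\alpha_p=\tau(p)/\tau(3)<p/3$ for $p>3$. It tends to $p/3$ as $\beta\to\infty$, and to $(p/3)^{1/(\gamma+1)}$ as $\beta\to0$.*

We use three lemmas. The first is the standard local analyticity of the solution map $\Phi_t$ of Eq. (2) [6].

**Lemma 1.** *Given $R$ and $\sigma\ge0$, there are $t_0>0$ and $C$ such that $\Phi_tx$ is holomorphic in $(t,x)$ for complex solenoidal $x$ with $\|x\|_\sigma<R$ and for $0<|t|<t_0$, $|\arg t|<\pi/4$. On this set $\|\Phi_tx\|_{\sigma+\sqrt{\nu\operatorname{Re}t}}\le C$.*

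*Proof.* The nonlinear term is bounded by $|\mathbf k|(|v|*|v|)_{\mathbf k}$, and $\|\cdot\|_\sigma$ is submultiplicative under convolution. For $a>0$,

$$e^{\sqrt{\nu a}|\mathbf k|-a\lambda_{\mathbf k}}\le2,\qquad |\mathbf k|\,e^{\sqrt{\nu a}|\mathbf k|-a\lambda_{\mathbf k}}\le(\nu a)^{-1/2}.$$

Integrate Eq. (2) along rays in the $t$ plane. In the norm $\sup_t\|v(t)\|_{\sigma+\sqrt{\nu\operatorname{Re}t}}$, the Duhamel term is a bilinear map of norm $O(\sqrt{t_0/\nu})$. For small $t_0$ the Picard iterates, which are holomorphic, converge uniformly. ∎

The second lemma says that a peak of an analytic function cannot be too narrow. We need its dependence on the number of variables.

**Lemma 2.** *Let $F:\{z\in\mathbb C^n:|z_i|<2\}\to\mathbb C^3$ be holomorphic, with $|F|\le B$ and $\max_{[-1,1]^n}|F|\ge M>0$. Let $m=\lceil3\log(4B/M)\rceil$ and $0<s\le1/10$. Then $|F|\ge\frac14Me^{-3ms}$ on a fraction at least $s^{2n}$ of the cube $[-1,1]^n$.*

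*Proof.* We use the Remez inequality of Brudnyi and Ganzburg [10]. If $q$ is a real polynomial of degree at most $m$, and a measurable set $E$ fills a fraction at least $1-\eta^n$ of a convex body $V\subset\mathbb R^n$, with $0<\eta<1$, then

$$\max_V|q|\le T_m\!\Big(\frac{1+\eta}{1-\eta}\Big)\sup_E|q|,$$

where $T_m$ is the Chebyshev polynomial. For $\eta=s^2$ the factor is at most $[(1+s)/(1-s)]^m\le e^{3ms}$.

Apply Cauchy's estimate to $\zeta\mapsto F(\zeta z)$. On the cube, the Taylor polynomial $F_m$ of total degree $m$ then satisfies $|F-F_m|\le B2^{-m}\le\frac14Me^{-3ms}$. For a suitable unit vector $e$, the polynomial $q=\operatorname{Re}(\bar e\cdot F_m)$ has $\max|q|\ge3M/4$. Hence $|q|>\frac12Me^{-3ms}$ on a fraction at least $s^{2n}$, since otherwise $\max|q|\le M/2$. On that set $F$ obeys the stated bound. ∎

The third lemma compares the spectral tails of nearby flows. Interpolation alone gives a Hölder exponent that vanishes as $\sigma\to\delta$, which is useless here. The slaving of high modes to low ones [11] gives an exponent that is *independent of $\sigma$*.

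**Lemma 3.** *On a unit time interval let $\|u\|_\sigma,\|v\|_\sigma\le B$, and let the modes $|\mathbf k|>N$ of both fields obey Eq. (2). Suppose that $w=u-v$ satisfies $|w_{\mathbf k}(t)|\le r\le1$ for all $\mathbf k$ and $t$. Then, at the final time,*

$$|w_{\mathbf k}|\le C\,|\mathbf k|\,e^{-\sigma|\mathbf k|}\sqrt r,\qquad C=C(B,\sigma,N,\nu). \tag{10}$$

*Proof.* Put $K=\max(1,N,4B/\nu)+\sqrt{2\nu^{-1}\log(1/r)}$. The modes $|\mathbf k|\le K$ contribute at most $\eta=27K^3e^{\sigma K}r$ to $\|w\|_\sigma$. Since $K$ grows only as $\sqrt{\log(1/r)}$, we have $\eta\le C\sqrt r$. This proves Eq. (10) for these modes. For the others,

$$\frac{d}{dt}|w_{\mathbf k}|\le-\nu K|\mathbf k||w_{\mathbf k}|+|\mathbf k|\,\big(|w|*(|u|+|v|)\big)_{\mathbf k}.$$

Let $X=\sum_{|\mathbf k|>K}e^{\sigma|\mathbf k|}|w_{\mathbf k}|/|\mathbf k|$ and $Y=\sum_{|\mathbf k|>K}e^{\sigma|\mathbf k|}|w_{\mathbf k}|\ge KX$. Then

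$$\dot X\le-\nu KY+2B(Y+\eta)\le-\tfrac12\nu K^2X+2B\eta.$$

At the final time, $X\le2Be^{-\nu K^2/2}+2B\eta\le2B(r+\eta)$. ∎

*Proof of Theorem 1.* (a) By Lemma 1 there are $h\in(0,1/2]$, $\sigma>0$, and $B$, all independent of $T$, such that $v$ is holomorphic with $\|v\|_\sigma\le B$ in the disc of radius $2h$ about each point of $[0,T]$. In particular $M(k)\le Be^{-\sigma k}$.

Choose a mode and a time at which $M=M(k)$ is attained, and a subinterval of $[0,T]$ of length $2h$ containing this time. For large $k$, Lemma 2 applies with $n=1$ and $s=1/m$. It gives $|v_{\mathbf k}|\ge M/81$ for a total time at least $2h/m^2$. Therefore $M^3\le CTk^2m^2S_3$.

Since $S_3\le M^3$, we have $m\le C|\log S_3|$ and $|\log S_3|\ge\sigma k$ for large $k$. Equation (4) now gives the first bound in Eq. (5). Division by $|\log S_3|$ gives the second.

(b) The energy inequality bounds all modes and gives $\sum_kn_kk^2S_2<\infty$, so $S_3\to0$. The hypothesis is $G_p=S_3^{o(1)}$, and Hölder's inequality gives $G_p^{-1/(p-3)}\le G_2\le1$. Hence $S_p^{2/p}=S_2^{1+o(1)}$.

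Put $s=1/2+2/p<1$ and $\epsilon=(1-s)/3$. For large $k$,

$$k^{2s}S_p^{2/p}\le k^{2s}S_2^{1-\epsilon}\le k^2S_2+k^{-4},$$

as one sees by separating the cases $S_2\ge k^{-6}$ and $S_2<k^{-6}$. By the Minkowski and Jensen inequalities,

$$\|v\|^2_{L^p(0,T;H^s)}\le C_T\sum_kn_kk^{2s}S_p^{2/p}<\infty.$$

Now $H^s\subset L^q$ with $2/p+3/q=1$ and $q>3$. By the Ladyzhenskaya–Prodi–Serrin criterion [12], a Leray–Hopf solution in this class $L^p(0,T;L^q)$, with smooth initial datum and force, is smooth on $[0,T]$. ∎

We remark that the argument for (a) also applies to the GOY model with infinitely many shells. Its energy is bounded, and its nonlinearity, divided by $k_n$, is a bounded real-bilinear map on $\ell^2$. The iteration of Lemma 1, without weights, makes $\operatorname{Re}v_n$ and $\operatorname{Im}v_n$ holomorphic in time. For any window that begins after the initial time we get $M^3\le CTS_3\log^2S_3$ at large $n$. Since $S_3\to0$, again $\alpha_p=p/3$.

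*Proof of Theorem 2.* We must show that $\tau(p)\le p\delta$, and may assume $\delta<\infty$. Fix $\epsilon>0$ and consider the infinitely many $k$ with $M=M(k)\ge e^{-(\delta+\epsilon)k}$. The modes are continuous in time, so almost every trajectory obeys the bounds $M(\cdot)$ in all shells at all times. Among these trajectories choose $\bar v$ with $\bar v(-1)\in\operatorname{supp}\mu$, $\bar v(0)\in\operatorname{supp}\mu$, and $|\bar v_{\mathbf k}(0)|\ge M/2$ for some $\mathbf k$ in shell $k$. We normalize the $L^2$ norm to equal the $\ell^2$ norm of the modes.

If $\delta=0$, apply Eq. (6) at $\bar v(0)$ with $r=e^{-\epsilon k}/4$. This gives $\tau(p)\le(p+D)\epsilon$.

If $\delta>0$, take $\epsilon<\delta$ and $\sigma=\delta-\epsilon$. Almost all trajectories then share a bound $\|v(t)\|_\sigma\le B$. Consider the event

$$\|v(-1)-\bar v(-1)\|_{L^2}\le e^{-6\epsilon k},$$

which has probability at least $c_0e^{-6D\epsilon k}$. The difference $w=v-\bar v$ obeys the energy estimate $\frac{d}{dt}\|w\|_{L^2}^2\le(B^2/2\nu)\|w\|_{L^2}^2$. On this event, therefore, all its modes are at most $Ce^{-6\epsilon k}$ throughout $[-1,0]$. For large $k$, Lemma 3 gives

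$$|w_{\mathbf k}(0)|\le Cke^{-(\delta+2\epsilon)k}\le M/4.$$

Thus $S_p\ge c_0n_k^{-1}e^{-6D\epsilon k}(M/4)^p$, and $\tau(p)\le p(\delta+\epsilon)+6D\epsilon$. In both cases, let $\epsilon\to0$. ∎

*Proof of Theorem 3.* We no longer have Eq. (6). Instead we follow a nearly extremal history inside a tube of fixed width for $O(\epsilon k)$ kicks, and apply Lemma 2 to all these kicks at once. The description by low-mode histories and the coupling in step (ii) follow Kuksin and Shirikyan [13]; see also Ref. [14]. Monotonicity in the amplitude is a device from control theory [15]. We write $\|\cdot\|=\|\cdot\|_0$ and $\Phi=\Phi_1$.

(i) *Choice of $N_0$.* Let $\mathcal K$ be the set of real $x$ with $\|\Phi_tx\|\le R$ for $0\le t\le1$. Divide $[0,1]$ into short steps, and apply Lemma 1 and Cauchy's estimate to each. We obtain positive constants $h_0,\sigma_0,C_0,L$, independent of $N$, with the following property. On the complex ball of radius $h_0$ about any point of $\mathcal K$, each $\Phi_t$ with $0\le t\le1$ is holomorphic, and

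$$\|\Phi_ty\|,\ \|\Phi y\|_{\sigma_0}\le C_0,\qquad \|\Phi_ty-\Phi_ty'\|,\ \|\Phi y-\Phi y'\|_{\sigma_0}\le L\|y-y'\|.$$

In particular $\mathcal K$ is closed. Let $P$ project onto $|\mathbf k|\le N$, let $Q=1-P$, and let $d=\dim H_N$. Choose $N_0\ge1$ with $Le^{-\sigma_0N_0}\le1/2$. On these balls,

$$\|Q\Phi y-Q\Phi y'\|\le\tfrac12\|y-y'\|. \tag{11}$$

(ii) *Structure of the steady states.* The fields just after the kicks form the Markov chain $x_j=\Phi x_{j-1}+\rho\xi_j$. The support $A\subset\mathcal K$ of a stationary law lies in the compact set $\{\|y\|_{\sigma_0}\le C_0\}+U$ and satisfies

$$A=\Phi(A)+\rho U. \tag{12}$$

Call $A$ a *basic set* of amplitude $\rho$ if the law is ergodic. Put $c_1=\min(h_0,1/(4dL))$.

First, two different ergodic laws of amplitude $\rho$ have supports at distance at least $c_1\rho$. Otherwise, start two chains at distance $\eta<c_1\rho$, from points whose time averages converge almost surely to the respective laws. Such points are dense in the supports. The laws of $\rho\xi$ and $\rho\xi+b$, for $b\in H_N$, differ in total variation by at most $d\|b\|/\rho$. Couple the kicks maximally so that the low modes of the two chains agree. By Eq. (11), each success halves their distance. The total probability of failure is at most $2dL\eta/\rho<1/2$. With positive probability the chains thus have the same time averages, which is a contradiction.

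By compactness, there are only finitely many ergodic laws, and each steady state is a mixture of them. Both $\tau(p)$ and $\delta$ of a finite mixture are the minima over its components, so it suffices to treat ergodic laws.

Moreover, a basic set has no proper nonempty closed subset that is invariant under the chain. Such a subset would carry a second ergodic law, by the Krylov–Bogolyubov argument.

Second, let $A'$ and $A$ be basic sets of amplitudes $\rho'<\rho$, at distance less than $c_1\rho$. We claim that $A'\subset A$. Take $y_0\in A'$ and $x_0\in A$ at distance less than $c_1\rho$, and put

$$y_j=\Phi y_{j-1},\qquad x_j=Py_j+Q\Phi x_{j-1}.$$

The distance halves at each step. The kicks $P(\Phi y_{j-1}-\Phi x_{j-1})$ have norm at most $Lc_1\rho\le\rho$. So $y_j\in A'$, $x_j\in A$, and $A'\cap A\neq\emptyset$ by compactness. This intersection is invariant at amplitude $\rho'$, so it equals $A'$.

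(iii) *The exceptional amplitudes.* Let $\delta(A)$ be the value of $\delta$ for the ergodic law on $A$. By continuity, its $M(k)$ is the supremum of $|(\Phi_tx)_{\mathbf k}|$ over $x\in A$, $0\le t<1$, and the shell. Hence $A'\subset A$ implies $\delta(A')\ge\delta(A)$. Also $\delta(A)>0$, by Lemma 1 and the boundedness of $A$ in $\|\cdot\|_{\sigma_0}$.

Take an integer $i\ge2$ and a field $x_*$ from a fixed countable dense set. Let $I$ be the set of $\rho\in(1/i,1]$ that have a basic set $A_\rho$ at distance less than $c_1/(2i)$ from $x_*$. By (ii), $A_\rho$ is unique and increases with $\rho\in I$. So $e^{-\delta(A_\rho)}$ extends from $I$ to a bounded nondecreasing function on $(0,1]$.

Discard the null set on which this function has no finite derivative. Discard also the countably many points of $I$ that are isolated from the left. Do this for all pairs $(i,x_*)$. Every basic set occurs for some pair.

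Now fix a remaining $\rho$ and an ergodic law $\mu$ with support $A$. We may assume $\delta=\delta(A)<\infty$. There is a sequence $\rho'\uparrow\rho$ with basic sets $A'\subset A$ and $\delta(A')\le\delta+C(\rho-\rho')$. Hence there are arbitrarily small $\epsilon>0$ for which

$$\rho'=\rho-\epsilon^2,\qquad A'\subset A,\qquad\delta(A')<\delta+\epsilon. \tag{13}$$

Fix one such that $\epsilon<\min(1,\delta)$ and $h:=\epsilon^2/(1+2L)<h_0/2$.

(iv) *A tube of histories.* For infinitely many $k$ there are $\bar x\in A'$, $t_*\in[0,1)$, and $\mathbf k$ in shell $k$ with

$$|(\Phi_{t_*}\bar x)_{\mathbf k}|\ge e^{-(\delta+\epsilon)k}.$$

Let $J=\lceil12\epsilon k\rceil$. By Eq. (12) for $A'$, there is a history $\bar x_0,\dots,\bar x_J=\bar x$ in $A'$ whose kicks have norm at most $\rho'$.

Fix a basis $e_1,\dots,e_d$ of $H_N$ with $\|e_i\|=1/(2d)$. For $\|y-\bar x_0\|\le h$ and $z\in\mathbb C^{dJ}$ with $|z_{ji}|<2$, define

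$$x_0=y,\qquad x_j=P\bar x_j+h\sum_iz_{ji}e_i+Q\Phi x_{j-1},\qquad F_y(z)=(\Phi_{t_*}x_J)_{\mathbf k}. \tag{14}$$

Since $Q\bar x_j=Q\Phi\bar x_{j-1}$, Eq. (11) and induction give $\|x_j-\bar x_j\|\le2h$. Thus $F_y$ is holomorphic and bounded by $C_0$, *uniformly in $J$*.

For $y\in A$ and real $z\in[-1,1]^{dJ}$, the kick $x_j-\Phi x_{j-1}$ lies in $H_N$ and has norm at most $\rho'+h+2Lh=\rho$. These histories are therefore admissible and stay in $A$.

At each step, the cube of values of $(z_{j1},\dots,z_{jd})$ corresponds to a fraction $\kappa=c_2(h/\rho)^d$ of the ball of kicks, where $c_2>0$ depends only on the basis. Let $Z\subset[-1,1]^{dJ}$ have volume fraction $|Z|$. The chain started at $y$ then follows a history (14) with $z\in Z$ with probability $\kappa^J|Z|$.

(v) *Many histories are nearly extremal.* We have $|F_{\bar x_0}(0)|\ge e^{-(\delta+\epsilon)k}$. Apply Lemma 2 to $F_{\bar x_0}$ with this value of $M$. For large $k$, $m\le C_1k$ with $C_1=3\delta+4$. Taking $s=\epsilon/(3C_1)$, we obtain a set $Z$ with

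$$|Z|\ge s^{2dJ},\qquad |F_{\bar x_0}(z)|\ge\tfrac14e^{-(\delta+2\epsilon)k}\quad(z\in Z).$$

Now replace $\bar x_0$ by any $y\in A$ with $\|y-\bar x_0\|\le h$, keeping $z\in Z$ fixed. By Eq. (11), the two histories differ by at most $2^{-j}h$ at step $j$. They therefore differ by at most $2^{1-J}Lh$ during the unit time interval that ends at $J+t_*$. Both lie in $A$, so both are bounded in $\|\cdot\|_{\delta-\epsilon}$ by a constant independent of $k$. The kicks do not act on modes above $N$, so Lemma 3 applies:

$$|F_y(z)-F_{\bar x_0}(z)|\le C_\epsilon k\,2^{-J/2}e^{-(\delta-\epsilon)k}\le C_\epsilon k\,e^{-(\delta+3\epsilon)k}.$$

Hence $|F_y|\ge\frac18e^{-(\delta+2\epsilon)k}$ on $Z$ for large $k$. Equation (2) gives $|\dot v_{\mathbf k}|\le C_\epsilon k^4e^{-(\delta-\epsilon)k}$. So half of this amplitude persists for a time at least $e^{-4\epsilon k}$ within $[J,J+1)$.

Since $A$ is compact, all balls of radius $h$ centered in $A$ have $\mu$-mass at least some $c_h>0$. By stationarity, for infinitely many $k$,

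$$S_p(k)\ge\frac{c_h}{n_k}\,(\kappa s^{2d})^J\,e^{-4\epsilon k}\,16^{-p}e^{-p(\delta+2\epsilon)k}.$$

Here $\kappa s^{2d}=c_3\epsilon^{4d}$, with $c_3$ independent of $\epsilon$ and $k$. Therefore

$$\tau(p)\le p(\delta+2\epsilon)+4\epsilon+12\epsilon\log\frac1{c_3\epsilon^{4d}}.$$

Letting $\epsilon\to0$ through the values allowed by Eq. (13) proves Eq. (7).

(vi) *The bound $R$ for $\nu_H>0$.* We have $\|\Phi_tx\|_{L^2}\le e^{-\nu t}\|x\|_{L^2}+\|f\|_{L^2}/\nu$, and the kicks have norm at most 1. Every steady state thus obeys $\|v(t)\|_{L^2}\le E$, with $E$ independent of $N$ and $\rho$.

Write Duhamel's formula from $t=-\infty$. The force and the kicks contribute a term that is uniformly bounded in $\ell^1$. The nonlinearity contributes at most $E^2/(\nu_H|\mathbf k|^3)$ to each mode. So $v$ is uniformly bounded in $\ell^{4/3}$, and $|v|*|v|$ is uniformly bounded in $\ell^2$ by Young's inequality. The $\ell^1$ norm of the nonlinear contribution is then at most

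$$C\int_0^\infty\big\||\mathbf k|e^{-t\lambda_{\mathbf k}}\big\|_{\ell^2}\,dt.$$

This is finite, because the integrand is $O(t^{-5/8})$ at small $t$ and decays exponentially at large $t$. ∎

*Proof of Theorem 4.* In Cartesian coordinates $(x_1,x_2,x_3)$, and for $V>0$, take

$$v=(2V\cos x_2,\,0,\,\theta),\qquad\theta=2\operatorname{Re}\sum_{n\in\mathbb Z}(-i)^{|n|}a_{|n|}\,e^{i(x_1+nx_2)}.$$

Substitution shows that this solves Eq. (2), with a force confined to $|\mathbf k|=1$, if

$$a_{n-1}=b_na_n+a_{n+1},\qquad b_n=\lambda_{(1,n,0)}/V\qquad(n\ge1).$$

A positive, rapidly decaying solution is given by the continued fractions $a_{n-1}/a_n=b_n+1/(b_{n+1}+\cdots)$. Put $m_n=\max(a_n,a_{n+1})$ and normalize $m_0=1$. The recurrence gives $1\le m_{n-1}/m_n\le1+b_n$, so $a_n\le1$. For $k\ge2$ we have $S_p=4\langle a_k^p\rangle/n_k$.

Let $\nu_*$ be the coefficient of $|\mathbf k|^\gamma$ in $\lambda_{\mathbf k}$. Set $V=\nu_*X^\gamma/2$, where $X>0$ has density $\beta e^{-\beta X}$. Suppose that $k\to\infty$ with $X/k\to s>0$ and $n/k\to x>0$. Then $b_{n+j}\to2(x/s)^\gamma$ for each fixed $j$. A positive continued fraction lies between its successive convergents, so

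$$\log(a_{n-1}/a_n)\to\operatorname{arsinh}\big[(x/s)^\gamma\big]>0.$$

The same limit holds for $\log(m_{n-1}/m_n)$, and $m_k=a_k$ for large $k$. Dominated convergence gives $-k^{-1}\log a_k\to g(s)$, uniformly for $s=X/k$ in compact subsets of $(0,\infty)$.

The range $s>s_1$ contributes at most $e^{-\beta s_1k}$ to $\langle a_k^p\rangle$. For $s<s_0<1/2$ we have $a_k\le\prod_{k/2<n\le k}b_n^{-1}\le(2s_0)^{\gamma k/2}$. Both ranges are negligible for small $s_0$ and large $s_1$, so Laplace's method gives Eq. (9).

The minimum for $p=3$ is attained at some $s_3>0$. For $p>3$, then, $\tau(p)\le pg(s_3)+\beta s_3<p\,\tau(3)/3$. The limits in $\beta$ follow from $g\sim\gamma\log(1/s)$ at small $s$ and $g\sim s^{-\gamma}/(\gamma+1)$ at large $s$. ∎

The NS runs of DSP reached $k\simeq6.5k_d$. Our theorems concern $k\to\infty$ at fixed Reynolds number, so they do not dispute slopes measured over that range. They show that slopes below $p/3$ must be crossover values in the settings above. In particular, the proposed slope $(\alpha_p-p/3)/(\alpha_q-q/3)$ of $\log G_p$ against $\log G_q$ [4] becomes $0/0$. Any limiting slope is set by subexponential factors, which we have not determined. Kraichnan's unbounded flatness [1] is compatible with our results.

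Three questions remain outside our proofs: whether Eq. (7) holds for noiseless steady states that violate Eq. (6), whether noise on the first two shells would suffice in Theorem 3, and whether $\delta$ is finite, as Eq. (1) presumes. If $\delta=\infty$, Eq. (7) still holds and Eq. (1) fails outright. Finally, thermal noise masks the far dissipation range of molecular fluids [16], so Eqs. (5) and (8) are best tested in high-precision simulations.

---

[1] R. H. Kraichnan, Phys. Fluids **10**, 2080 (1967).

[2] U. Frisch and R. Morf, Phys. Rev. A **23**, 2673 (1981).

[3] S. Chen, G. Doolen, J. R. Herring, R. H. Kraichnan, S. A. Orszag, and Z. S. She, Phys. Rev. Lett. **70**, 3051 (1993); L. Chevillard, N. Mazellier, C. Poulain, Y. Gagne, and C. Baudet, arXiv:cond-mat/0506169; S. Khurshid, D. A. Donzis, and K. R. Sreenivasan, Phys. Rev. Fluids **3**, 082601 (2018).

[4] S. K. Dhar, A. Sain, and R. Pandit, Phys. Rev. Lett. **78**, 2964 (1997); arXiv:chao-dyn/9605007.

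[5] R. Benzi *et al.*, Phys. Rev. E **48**, R29 (1993); Europhys. Lett. **32**, 709 (1995).

[6] C. Foias and R. Temam, J. Funct. Anal. **87**, 359 (1989); C. R. Doering and E. S. Titi, Phys. Fluids **7**, 1384 (1995). For the norms used here, see A. Biswas, M. S. Jolly, V. R. Martinez, and E. S. Titi, arXiv:1310.3496.

[7] J. Bricmont, A. Kupiainen, and R. Lefevere, arXiv:math-ph/9912018 (two dimensions); C. Odasso, arXiv:math/0512057.

[8] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires* (Dunod, Paris, 1969).

[9] T. C. Halsey, M. H. Jensen, L. P. Kadanoff, I. Procaccia, and B. I. Shraiman, Phys. Rev. A **33**, 1141 (1986).

[10] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[11] C. Foias and G. Prodi, Rend. Sem. Mat. Univ. Padova **39**, 1 (1967).

[12] H. Sohr, *The Navier–Stokes Equations* (Birkhäuser, Basel, 2001), Chap. V.

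[13] S. Kuksin and A. Shirikyan, Commun. Math. Phys. **213**, 291 (2000); **221**, 351 (2001).

[14] M. Hairer and J. C. Mattingly, Ann. Math. **164**, 993 (2006).

[15] F. Colonius and W. Kliemann, *The Dynamics of Control* (Birkhäuser, Boston, 2000).

[16] D. Bandak, N. Goldenfeld, A. A. Mailybaev, and G. Eyink, Phys. Rev. E **105**, 065113 (2022).
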